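\documentclass[aps,twocolumn,amsmath,amssymb,letterpaper]{revtex4}

\begin{document}

\title{Exact Mode-Coupling Exponents of the Small-World Transition at the Geometric BKT Point of a Scale-Free Network with Random Long-Range Bonds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shortest paths in a scale-free hierarchical network with short-range and long-range random bonds are studied by an exact renormalization-group transformation of their length distribution. The lengths are singular at the long-range bond probability $p_c=5/32$ of the geometric Berezinskii-Kosterlitz-Thouless transition. Their critical exponents are obtained exactly, in terms of the roots $-a=-0.455$ and $b=1.647$ of $\Gamma(1+2z)=4\Gamma(1+z)^2$. With $\theta=1/a+1/b=2.805$, the average path length of $N$ sites is of order $(p-p_c)^{-\theta/2}\ln N$ above $p_c$ and $(\ln N)^{1+\theta}$ at $p_c$. Below $p_c$ it grows as $N^\alpha$, with $\alpha\simeq0.826\,(p_c-p)^{1/2}$. These laws are proved by matching upper and lower bounds. The exponent relations are those of the mode-coupling theory of the glass transition, with path length in the role of time.
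\end{abstract}
\maketitle

Scale-free networks can be fractal, with distances that grow as a power of the number of sites $N$, or small-world, with distances of order $\ln N$ \cite{Rozenfeld}. A network that interpolates between the two was built by Hinczewski and Berker \cite{HB}, who added long-range bonds with probability $p$ to a hierarchical lattice \cite{BO,KG}. They derived the average path length at $p=0$ and $p=1$ and, from numerical work on up to six levels, placed the small-world regime at $p\gtrsim0.5$. Berker, Hinczewski, and Netz \cite{BHN} solved percolation on this network. They found a critical phase that ends at $p=5/32$ in a geometric Berezinskii-Kosterlitz-Thouless (BKT) transition, and concluded that this transition is unrelated to the small-world onset. Later studies gave the cluster-size and order-parameter exponents \cite{HSN} and treated related networks and site percolation \cite{NH,HWN}. These studies follow connectivity and not the lengths of the connections. Critical and near-critical lengths have been obtained for a different hierarchical system, the random series-parallel graph \cite{HJ,AC,CDDS,Ding}. In the present work, the critical behavior of the path lengths on the network of Ref.~\cite{BHN} is determined exactly. It is controlled by the geometric BKT fixed point, with exponents that do not appear in the percolation recursion.

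The network is built from cells. A cell of level 0 is an innermost edge, whose two terminals are joined by a bond with probability $q$. A cell of level $n+1$ has two parallel branches between its terminals, each made of two independent level-$n$ cells in series. In addition, a long-range bond joins its terminals with probability $p$. The level-$n$ network is one such cell and has $N=\frac23(4^n+2)$ sites. Let $D_n$ be the number of bonds on a shortest path between its terminals, with $D_n=\infty$ if there is no path. For $q=1$ the network is connected, and $\ell_n$ denotes the distance between two independently and uniformly chosen sites, averaged also over the bonds.

The distribution $F_n(x)=\mathrm{Prob}(D_n\le x)$ vanishes for $x<1$. For $x\ge1$ it obeys $F_0=q$ and
\begin{equation}\label{rg}
\begin{gathered}
F_{n+1}=TF_n,\qquad TF=\varphi(F\star F),\\
\varphi(g)=1-(1-p)(1-g)^2,
\end{gathered}
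\end{equation}
where $F\star G(x)=\int_{[0,x]}F(x-y)\,dG(y)$ is the distribution of a sum of two lengths. At $x=\infty$, this reduces to the percolation recursion $q'=\Phi(q)\equiv\varphi(q^2)$ of Ref.~\cite{BHN}. Since $F_{n+1}(x)$ involves $F_n$ only on $[0,x-1]$, the value $F_n(x)$ is independent of $n$ and $q$ once $n>x$. The limit $F_\infty$ is the distribution of the terminal distance $D_\infty$ of the infinite network, for every $q$.

Let $\epsilon=p-5/32$. At $\epsilon=0$,
\begin{equation}\label{factor}
\Phi(q)-q=\tfrac{27}{32}(1-q)(q-\tfrac13)^2(q+\tfrac53),
\end{equation}
which displays the marginal BKT fixed point $q=1/3$. Near this point, with $\mu=\frac13-s$,
\begin{equation}\label{near}
\begin{split}
\Phi(\mu)&=\mu+\tfrac{64}{81}\epsilon+\tfrac98s^2+O(s^3+|\epsilon|s),\\
\Phi'(\mu)&=1-\tfrac94s+O(s^2+|\epsilon|).
\end{split}
\end{equation}
For small $\epsilon<0$, the stable fixed point of the critical phase therefore lies at $s=s_*+O(|\epsilon|)$, where $s_*=\frac{16\sqrt2}{27}|\epsilon|^{1/2}$.

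To expand the full transformation, write $F=\frac13+u$ and $v=u\star u$, so that $F\star F$ equals $g=\frac19+\frac23u+v$. Then, with no approximation,
\begin{equation}\label{exact}
\varphi(g)-F=\epsilon(1-g)^2+\tfrac32Q-\tfrac98uv-\tfrac{27}{32}v^2,
\end{equation}
where $Q=v-u^2/4$. For continuous functions, $f\star h=\frac{d}{dx}\int_0^xf(y)h(x-y)\,dy$. This form extends the product to all powers above $-1$:
\begin{equation}\label{R}
\begin{gathered}
x^z\star x^w=R(z,w)\,x^{z+w},\\
R(z,w)=\frac{\Gamma(1+z)\Gamma(1+w)}{\Gamma(1+z+w)}.
\end{gathered}
\end{equation}
If $u$ is a sum of terms $t_i=c_ix^{z_i}$, then
\begin{equation}\label{Q}
Q=\sum_{i,j}\left[R(z_i,z_j)-\tfrac14\right]t_it_j ,
\end{equation}
and the right side of Eq.~(\ref{exact}) is a polynomial in the values $t_i(x)$.

A single power gives $Q=0$ when $R(z,z)=1/4$. Since $\Gamma'/\Gamma$ is increasing, $R(z,z)$ rises from 0 to 1 on $(-\frac12,0]$ and falls for $z>0$. It exceeds $1/3$ at $z=-1/3$, and equals $1/2$ at $z=1$ and $1/6$ at $z=2$. There are thus exactly two roots above $-1/2$,
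\begin{equation}\label{ab}
\frac{\Gamma(1-a)^2}{\Gamma(1-2a)}=\frac{\Gamma(1+b)^2}{\Gamma(1+2b)}=\frac14,
\end{equation}
with $\frac13<a<\frac12$ and $1<b<2$. Their values are $a=0.4551$ and $b=1.6468$, and we define
\begin{equation}
\theta=1/a+1/b=2.805 .
\end{equation}
At quadratic order, the stationary form of Eq.~(\ref{exact}) is $u\star u=\lambda u^2-\mathrm{const}\times\epsilon$ with $\lambda=1/4$. This is G\"otze's $\beta$-relaxation equation \cite{Gotze,Fuchs}, which has also been derived for kinetically constrained models on the Bethe lattice \cite{PR}. The form of Eq.~(\ref{ab}) and the combination $\theta/2$ are familiar from that theory. None of its results is assumed here.

The results are as follows. The letters $c,C$ denote positive constants, independent of $n$, $x$, and $p$, and $\asymp$ means that a ratio lies between two such constants. For $q=1$, all $p\ge5/32$, and all $n\ge1$,
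\begin{equation}\label{res1}
\begin{gathered}
\langle D_n\rangle\asymp\xi^\theta,\qquad \ell_n\asymp n\,\xi^\theta,\\
\xi=\min(n,\epsilon^{-1/2}).
\end{gathered}
\end{equation}
In particular, $\ell_n\asymp(\ln N)^{3.805}$ at $p=5/32$. For $q=1$ and $p<5/32$, the exponent $\alpha=\lim_{n\to\infty}\ln\ell_n/\ln N$ exists and is positive, and
\begin{equation}\label{res2}
\alpha=\frac{2\sqrt2}{3b\ln2}\,|\epsilon|^{1/2}+O(|\epsilon|).
\end{equation}
For every $q$, and hence along the whole horizontal phase boundary of Ref.~\cite{BHN},
\begin{equation}\label{res3}
\begin{aligned}
\langle D_\infty\rangle&\asymp\epsilon^{-\theta/2}&&(\epsilon>0),\\
\mathrm{Prob}(x<D_\infty<\infty)&\asymp x^{-a}&&(\epsilon=0,\ x\ge1).
\end{aligned}
\end{equation}

These are proved by enclosing $F_n$ between explicit trial functions, a method used for the series-parallel graph in Refs.~\cite{AC,Ding}. Since $F_\infty$ does not depend on $q$, we set $q=1$. The transformation $T$ commutes with rescalings of $x$ and preserves order. Precisely, if $0\le F\le G$ on $[0,x]$, both functions are nondecreasing, and $G\star G(x)\le1$, then $TF(x)\le TG(x)$. It follows that $F_n$ decreases with $n$ and increases with $p$. Since $F\star F(2x)\ge F(x)^2$, we also have
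\begin{equation}\label{double}
F_n(2x)\ge F_{n+1}(2x)\ge\Phi(F_n(x)),\qquad x\ge1 .
\end{equation}
Now $1-\Phi(q)\le4(1-q)^2$. If $F_n(X)\ge0.9$, iterating Eq.~(\ref{double}) gives $\mathrm{Prob}(D_n>2^kX)\le0.4^{2^k}$. Summing over $k$,
\begin{equation}\label{mean}
F_n(X)\ge0.9\quad\Longrightarrow\quad\langle D_n\rangle\le CX .
\end{equation}

Some trial functions contain the term $-x^{-a}$ and must be cut off, as $G=\max(0,\frac13+u)$. Write $G=\frac13+u+H$, where $H\ge0$ vanishes beyond the zero $x_0$ of $\frac13+u$. For $x>2x_0$, the derivative form of the product gives
\begin{equation}\label{cut}
G\star G(x)=g(x)+2\int_0^{x_0}H(y)\,u'(x-y)\,dy ,
\end{equation}
with $g$ calculated from the uncut $u$. The last term is nonnegative when $u$ is increasing on $(0,x]$. Below, $P$ always stands for $x^{-a}$. The condition $x>2x_0$ will hold because $P$ is small at the points considered.

We first bound $F_n$ from above, starting with small $x$. Let $G_s=\max(0,\frac13+u)$ with
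\begin{equation}\label{up1}
u=-P-P^2+s+V,\qquad V=Ks^{1+2/a}x^2 .
\end{equation}
The claim is that, for $K$ large and then $\delta$ and $\gamma$ small,
\begin{equation}\label{step1}
TG_s\le G_{s'}\quad\text{for all }s'\in[s-\gamma s^2,s],
\end{equation}
whenever $P,s\le\delta$, $V\le3/4$, and $0\le\epsilon\le\gamma s^2$. In this range $G_s\star G_s<1$.

To show this, put $S=(s+P)(s+V)+V^2$. We have $R(0,z)=1$, $R(2,2)=1/6$, and $R(-a,2)=2/[(1-a)(2-a)]>1$. The part of $Q$ that is quadratic in $(P,s,V)$ therefore satisfies
\begin{equation}
Q_2\le\tfrac34s^2-\tfrac32sP-\tfrac32(P-s)V-\tfrac1{12}V^2 .
\end{equation}
If $P\ge2s$, this is at most $-\frac98sP-\frac34PV-\frac1{12}V^2$. If $P<2s$, then $V\ge Ks/64$, and the term $-V^2/12$ dominates for large $K$. In both cases $Q_2\le-cS$.

Apart from $\epsilon(1-g)^2\le\epsilon$, the remaining terms of Eq.~(\ref{exact}) have degree three or more. Those in $V$ alone are negative. Those in $P$ alone add up to
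\[
\left\{3\left[R(-a,-2a)-\tfrac14\right]+\tfrac9{32}\right\}P^3+O(P^4),
\]
which is below $-P^3/3$ because $\Gamma(1-3a)<0$. Every other monomial is bounded by $C\delta S$. The cutoff term in Eq.~(\ref{cut}) is at most $C(P+V)/x=CP^{1/a}(P+V)$. Since $1/a>2$, it is absorbed by $-P^3/3$ and $-cS$. Hence $TG_s-G_s\le\epsilon-cS$. On the other hand, $G_{s'}-G_s\ge-(1+2/a)\gamma S$ and $\epsilon\le\gamma S$. Equation (\ref{step1}) follows for small $\gamma$.

For $0\le\epsilon\le\gamma\delta^2$, define $s_0=\delta$ and
\begin{equation}\label{sn}
s_{n+1}=\max\left(s_n-\gamma s_n^2,\sqrt{\epsilon/\gamma}\right),
\end{equation}
so that $s_n\asymp1/\xi$. Choose $L$ with $L^{-a}\le\delta$ and $G_{s_0}(L)\ge1$. Then $F_n(x)\le G_{s_n}(Lx)$ for all $n$ and $x$, by induction. Indeed, there is nothing to prove for $x<1$, nor for $V>3/4$, where the new bound exceeds 1. Elsewhere Eq.~(\ref{step1}) applies. At the argument $ys^{-1/a}$, Eq.~(\ref{up1}) gives $u\le s(1-y^{-a}+Ky^2)$, which is below $-s$ for small $y$. Thus
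\begin{equation}\label{small}
F_n(x)\le\tfrac13-s_n\quad\text{for }x\le c\,s_n^{-1/a}.
\end{equation}
Letting $n\to\infty$ at $\epsilon=0$ also gives
\begin{equation}\label{tailup}
F_\infty(x)\le\tfrac13-(Lx)^{-a},\qquad x\ge1 .
\end{equation}

For larger $x$, take $G=\mu+Y$ with $\mu=\frac13-s$ and $Y=\eta x^b$. By Eq.~(\ref{ab}), $G\star G=\mu^2+2\mu Y+Y^2/4$, so that
\begin{multline*}
TG=\Phi(\mu)+\Phi'(\mu)Y\\
+(1-p)\left[\tfrac12(1-9\mu^2)Y^2-\mu Y^3-\tfrac1{16}Y^4\right].
\end{multline*}
For $0\le s\le1/12$, the bracket is at most $3sY^2-Y^3/4\le9s^2Y$. For small $s$ and $|\epsilon|$, a bound $F_n\le\mu+Y$ at all $x$ therefore implies
\begin{equation}\label{step2}
F_{n+1}\le\Phi(\mu)+\left[\Phi'(\mu)+9s^2\right]Y .
\end{equation}
Order preservation applies for $Y\le0.9$, where $G\star G<1$. For larger $Y$, the right side exceeds 1.

For $0\le\epsilon\le\gamma\delta^2$, we deduce that
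\begin{equation}\label{up2}
F_n\le\tfrac13-s_n+Y_n,\qquad Y_n=K's_n^{1+b/a}x^b,
\end{equation}
with $K'$ large. This holds at $n=0$ once $Y_0(1)\ge1$. Where $Y_n\le2s_n$, the bound at level $n+1$ follows from Eq.~(\ref{small}), since there $x\le(2/K')^{1/b}s_n^{-1/a}$. Where $Y_n>2s_n$, Eqs.~(\ref{near}) and (\ref{step2}) give
\begin{align*}
F_{n+1}&\le\tfrac13-s_n+2s_n^2+(1-2s_n)Y_n\\
&\le\tfrac13-s_n+(1-s_n)Y_n .
\end{align*}
This is at most $\frac13-s_{n+1}+Y_{n+1}$ when $(1+b/a)\gamma\le1$, which completes the induction. Thus $F_n\le1/2$ for $x\le cs_n^{-\theta}$, and
\begin{equation}\label{low1}
\langle D_n\rangle\ge c\,\xi^\theta .
\end{equation}
For small $\epsilon<0$, take $\mu$ to be the stable fixed point and start from $F_0\le\mu+x^b$. Equation (\ref{step2}) gives $F_n\le\mu+\rho_+^nx^b$, so that
\begin{equation}\label{low2}
\langle D_n\rangle\ge c\,\rho_+^{-n/b},\qquad\rho_+=1-\tfrac94s_*+O(|\epsilon|).
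\end{equation}

We next bound $F_n$ from below, with a new choice of the constants $\delta$ and $L$ and of the sequence $s_n$. Let $G=\max(0,\frac13+u)$ with
\begin{equation}\label{down}
\begin{gathered}
u=-P-s+Z+Y-BY^2,\\
Z=\zeta x,\qquad Y=\eta x^b,\qquad s,\zeta,\eta\ge0 .
\end{gathered}
\end{equation}
Since $R(b,w)$ decreases with $w$, we have $R(b,2b)<1/4$ and can fix $B>0$ by $3B[\frac14-R(b,2b)]=2$. Put
\[
W=P+s+Z+Y,\qquad S=(s+Z)W+PY,
\]
so that $S$ contains every quadratic monomial except $P^2$ and $Y^2$. Consider a point $x$ where $W\le\delta$, with $\delta$ small. Then $u$ is increasing on $(0,x]$, and the cutoff can only increase $TG$. In Eq.~(\ref{exact}), apart from $\epsilon(1-g)^2$, the terms in $P$ alone add up to $\frac9{32}P^3-\frac{27}{512}P^4\ge0$. Those in $Y$ alone add up to $(2-\frac9{32})Y^3+O(Y^4)\ge Y^3$. Every other monomial of degree three or more is bounded by $CWS$. Hence
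\begin{equation}\label{key}
TG-G\ge\epsilon(1-g)^2+\tfrac32Q_2+Y^3-CWS ,
\end{equation}
where $Q_2$ is Eq.~(\ref{Q}) for $-P-s+Z+Y$, and $C$ does not depend on $\delta$. When $Z=0$,
\begin{equation}\label{Q2}
\tfrac32Q_2\ge\tfrac98s^2+\tfrac94sP-\tfrac94sY-CPY .
\end{equation}
The last term is controlled by the identity $P^bY^a=\eta^a$, which gives
\begin{equation}\label{PY}
PY\le\eta^{a/(a+b)}(P+Y).
\end{equation}
We now give three sequences $G_n$ of the form (\ref{down}). Each satisfies, wherever $W\le\delta$,
\begin{equation}\label{sub}
TG_n\ge G_{n+1}+\tfrac12Y^3 ,
\end{equation}
with $s$, $Y$, and $W$ taken at level $n$.

(i) For $\epsilon\ge0$, take $\zeta=0$, $s_{n+1}=s_n-s_n^2$ with $s_0$ small, and $\eta_n=\kappa s_n^{1+b/a}$. Since $1+b/a>3$, we have $G_{n+1}-G_n\le s^2-\frac52sY$ for small $\delta$. Equations (\ref{key}) and (\ref{Q2}) then give
\begin{multline*}
TG_n-G_{n+1}\ge Y^3+\tfrac18s^2+\tfrac94sP+\tfrac14sY\\
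-CPY-C\delta s(P+s+Y).
\end{multline*}
By Eq.~(\ref{PY}), $PY\le\kappa^{a/(a+b)}s(P+Y)$. Equation (\ref{sub}) follows for small $\kappa$ and $\delta$.

(ii) For small $\epsilon>0$, take $G_n$ independent of $n$, with $s=0$, $Z=\sigma y$, and $Y=\sigma y^b$, where $y=\sigma^{1/a}x$. Then $P=\sigma y^{-a}$ and $S=(Z+P)(Z+Y)$. From $R(1,1)=1/2$ and $R(1,b)=1/(1+b)>1/3$, we have $Q_2\ge(Z+Y)(Z/6-CP)$. For small $\delta$, therefore,
\begin{align*}
\tfrac32Q_2-CWS&\ge\sigma^2(y+y^b)\left(\tfrac15y-Cy^{-a}\right)\\
&\ge-C_0\sigma^2 .
\end{align*}
The constant $C_0$ is finite because $a<1$. Since $(1-g)^2\ge1/2$, Eq.~(\ref{sub}) holds with $\sigma^2=\epsilon/2C_0$.

(iii) For $\epsilon<0$, take $\zeta=0$, a fixed $s=s_*(1+As_*)$, and $\eta_n=\eta_0\rho_-^n$, where
\[
\rho_-=1-\tfrac94s-As^2 .
\]
Here $A$ is a large constant, $|\epsilon|$ is small enough that $As_*\le1/10$, and $\eta_0^{a/(a+b)}\le s^2$. Using $\frac98s_*^2=\frac{64}{81}|\epsilon|$, we find
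\begin{gather*}
\epsilon(1-g)^2+\tfrac98s^2\ge As^3-Cs^2W,\\
G_{n+1}-G_n\le-\tfrac94sY-As^2Y+CsY^2,
\end{gather*}
with $C$ independent of $A$. Equations (\ref{key})--(\ref{PY}) then give
\begin{multline*}
TG_n-G_{n+1}\ge Y^3+\tfrac94sP+As^3+As^2Y\\
-C(sP^2+s^2P+s^3+s^2Y+sY^2).
\end{multline*}
Since $CsY^2\le\frac12Y^3+\frac12C^2s^2Y$, Eq.~(\ref{sub}) follows for small $\delta$ and large $A$.

It remains to treat the two ends of the range in which $W$ is small. With $\delta$ now fixed, define $x_1$ by $P(x_1)=\delta/4$ and $X_n$ by $Y_n(X_n)=\delta/4$. Take $s_0$, $|\epsilon|$, and $\eta_0$ small compared with $\delta$, so that $X_n$ is large. Then $W\le\delta$ on $[x_1,X_n]$, where in case (ii) we use $Z\le\max(\sigma,Y)$. Also, $G_n=0$ for $x\le1$ and $G_n\le\frac13-\frac\delta8$ for $x\le x_1$. By Eq.~(\ref{factor}), some iterate $\Phi^k(0)$ exceeds $\frac13-\frac\delta8$ at $\epsilon=0$, and hence for all small $|\epsilon|$. With $L=2^k$, Eq.~(\ref{double}) gives $F_n(L)\ge\frac13-\frac\delta8$ for all $n$. We claim that
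\begin{equation}\label{comp}
F_n(Lx)\ge G_n(x)\quad\text{for all }x\le X_n .
\end{equation}
For $x\le x_1$ this has just been shown, and for $n=0$ it is immediate. The step from $n$ to $n+1$ on $[x_1,X_n]$ is Eq.~(\ref{sub}). In cases (i) and (iii) there remains the interval $X_n<x\le X_{n+1}$, where
\[
F_{n+1}(Lx)\ge F_{n+1}(LX_n)\ge G_{n+1}(X_n)+\tfrac12(\delta/4)^3 .
\]
Across this interval $G_{n+1}$ rises by at most $P(X_n)+Cs$. This is less than $\frac12(\delta/4)^3$ when the parameters are small enough, which proves Eq.~(\ref{comp}).

At the upper end, $F_n(LX_n)\ge\frac13+\frac\delta{10}$. By Eq.~(\ref{factor}), a bounded number of iterations of $\Phi$ carries this value above $0.9$, uniformly for small $|\epsilon|$. Equations (\ref{double}) and (\ref{mean}) then give $\langle D_n\rangle\le CX_n$. In the three cases,
\begin{equation}\label{X}
X_n\asymp n^\theta,\qquad X_n\asymp\epsilon^{-\theta/2},\qquad X_n=X_0\rho_-^{-n/b}.
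\end{equation}
The first two match Eq.~(\ref{low1}) and prove $\langle D_n\rangle\asymp\xi^\theta$ for small $\epsilon\ge0$. For larger $\epsilon$, both sides are of order 1, by monotonicity in $p$. Monotone convergence as $n\to\infty$ gives the first line of Eq.~(\ref{res3}). At $\epsilon=0$, case (i) of Eq.~(\ref{comp}) gives $F_\infty(Lx)\ge\frac13-x^{-a}$. Together with Eq.~(\ref{tailup}), this proves the second line.

We now pass from the terminals to typical sites. Every site belongs to a nested sequence of cells ${\cal C}_0\subset{\cal C}_1\subset\dots\subset{\cal C}_n$. Let $h_k$ be its distance to the nearer terminal of ${\cal C}_k$. One terminal of ${\cal C}_k$ is also a terminal of ${\cal C}_{k+1}$, so $h_{k+1}-h_k$ is at most the distance across ${\cal C}_k$. Hence $\ell_n\le2\sum_{k\le n}\langle D_k\rangle$.

For the converse, let $M_k$ be the smallest $x$ with $F_k(x)\ge0.9$. Then $\mathrm{Prob}(D_k\ge M_k)\ge0.1$, and $\langle D_k\rangle\le CM_k$ by Eq.~(\ref{mean}). With probability at least $1/2$, the first site is an interior site of a level-1 cell, and this cell is then uniformly distributed. With probability at least $3/4$, the second site is not interior to ${\cal C}_{n-1}$, so that the distance is at least $h_{n-1}$. For each $k\ge1$, with probability $1/2$, the cells ${\cal C}_k$ and ${\cal C}_{k+2}$ share no terminal. A path from the terminals of the former to those of the latter must then use the long-range bond of ${\cal C}_{k+1}$, or cross one of two specified level-$k$ cells, or cross the cell in series with ${\cal C}_{k+1}$. These four elements are independent. Therefore $h_{k+2}-h_k\ge1$ in this situation, and $h_{k+2}-h_k\ge M_k$ with conditional probability at least $(1-p)/1000$. The first bound suffices for $p\ge1/2$, where $\langle D_k\rangle$ is bounded, and the second for $p<1/2$. Summing over $1\le k\le n-3$ and using $\langle D_{k+1}\rangle\le2\langle D_k\rangle$ for the remaining terms, we obtain
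\begin{equation}\label{ell}
\ell_n\asymp\sum_{k=0}^n\langle D_k\rangle
\end{equation}
for all $p$. (For $n\le3$, both sides are of order 1.) This completes the proof of Eq.~(\ref{res1}).

Finally, the level-$(n+k)$ network is a level-$k$ network with each innermost edge replaced by an independent level-$n$ cell. Following a shortest path of the level-$k$ network gives $\langle D_{n+k}\rangle\le\langle D_n\rangle\langle D_k\rangle$, as for the series-parallel graph \cite{CDDS,Ding}. Thus $n^{-1}\ln\langle D_n\rangle$ converges, and by Eq.~(\ref{ell}) its limit is $\alpha\ln4$. For small $\epsilon<0$, Eqs.~(\ref{low2}) and (\ref{X}) place this limit between $-b^{-1}\ln\rho_+$ and $-b^{-1}\ln\rho_-$. Both equal $9s_*/4b+O(|\epsilon|)$, which is Eq.~(\ref{res2}). Positivity for all $p<5/32$ follows by monotonicity in $p$.

The geometric BKT fixed point thus governs the metric of the network as well as its connectivity. The conclusion of Ref.~\cite{BHN} that the small-world onset is unrelated to this point does not hold for path lengths, and the earlier estimate $p\approx0.5$ reflects the small sizes then examined. Whereas the percolation order parameter has an essential singularity \cite{HSN}, the distances have power-law singularities, and the two-sided bounds in Eqs.~(\ref{res1}) and (\ref{res3}) exclude logarithmic corrections. The exponent $\theta$ has two parts. The distribution approaches the plateau $1/3$ as $x^{-a}$, up to lengths of order $\xi^{1/a}$, and leaves it as $x^b$, over a further factor $\xi^{1/b}$. This is the two-step relaxation of a liquid near its mode-coupling transition. The amplitudes in Eqs.~(\ref{res1}) and (\ref{res3}), and the thermal BKT onset, have not been determined here. On a lattice with $m\ge2$ parallel branches, the same quadratic expansion gives $\lambda=1/2m$. This suggests a family of lattice-dependent exponents, for which the corresponding bounds remain to be carried out.

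\begin{thebibliography}{99}

\bibitem{Rozenfeld} H. D. Rozenfeld, C. Song, and H. A. Makse, Phys. Rev. Lett. {\bf 104}, 025701 (2010).

\bibitem{HB} M. Hinczewski and A. N. Berker, Phys. Rev. E {\bf 73}, 066126 (2006).

\bibitem{BO} A. N. Berker and S. Ostlund, J. Phys. C {\bf 12}, 4961 (1979).

\bibitem{KG} M. Kaufman and R. B. Griffiths, Phys. Rev. B {\bf 24}, 496 (1981).

\bibitem{BHN} A. N. Berker, M. Hinczewski, and R. R. Netz, Phys. Rev. E {\bf 80}, 041118 (2009).

\bibitem{HSN} T. Hasegawa, M. Sato, and K. Nemoto, Phys. Rev. E {\bf 82}, 046101 (2010).

\bibitem{NH} T. Nogawa and T. Hasegawa, Phys. Rev. E {\bf 89}, 042803 (2014).

\bibitem{HWN} T. Hasegawa, K. Wataya, and T. Nogawa, arXiv:2605.22103.

\bibitem{HJ} B. M. Hambly and J. Jordan, Adv. Appl. Probab. {\bf 36}, 824 (2004).

\bibitem{AC} A. Auffinger and D. Cable, arXiv:1709.07849.

\bibitem{CDDS} X. Chen, B. Derrida, T. Duquesne, and Z. Shi, {\em The distance on the slightly supercritical random series-parallel graph}, Adv. Appl. Probab. (2026).

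\bibitem{Ding} R. Ding, Z. He, Y. Liang, and Y. Zheng, arXiv:2609.23802.

\bibitem{Gotze} W. G\"otze, Z. Phys. B {\bf 60}, 195 (1985); {\em Complex Dynamics of Glass-Forming Liquids} (Oxford University Press, Oxford, 2009).

\bibitem{Fuchs} M. Fuchs, W. G\"otze, S. Hildebrand, and A. Latz, J. Phys.: Condens. Matter {\bf 4}, 7709 (1992).

\bibitem{PR} G. Perrupato and T. Rizzo, arXiv:2212.05132.

\end{thebibliography}

\end{document}
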